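\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs,natbib,hyperref}
\usepackage[top=3.5cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\toP}{\stackrel{P}{\to}}
\newcommand{\hW}{\widehat{W}_n}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\hk}{\widehat{k}}

\begin{document}
\title[Unitarily Transformed Point Processes]{A Direct Proof of the Limit Theorem for\\ Unitarily Transformed Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a point process in a large population, compensated by a fitted parametric intensity. Can, Khmaladze and Laeven (2026) showed that a unitary transformation of this process has a weak limit that is free of the model under test. We give a short, direct proof of their theorem. The idea is to pass to the limit last. Up to an error that vanishes in total variation, estimation acts on the point process martingale as a projection. The transformation turns this projection into a standard one, and a single application of the martingale central limit theorem finishes the proof. We need no preliminary limit theorem for the compensated process, no almost sure representation, and no integration by parts against Gaussian paths. For smooth, non-degenerate models, the same approach removes the variation conditions of the theorem and gives convergence on the whole observation interval.\\[2mm]
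\noindent \textbf{\keywordsname:}\ Point processes; goodness-of-fit testing; unitary transformation; martingale central limit theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Parametric intensity models for counting processes are a standard tool of survival analysis and reliability theory; see \cite{abgk}. Their fit is commonly assessed through the difference $\hW$ between the observed process and its fitted compensator, normalized by the square root of the population size $n$. The weak limit of this difference depends on the model and on the true parameter (\citealp{hjort}; \citealp{sun}), and so do the critical values of tests based on it. One remedy is the martingale transformation of \cite{k81}. Another is the unitary transformation of \cite{k16}, which was carried over to point processes in \cite{k20}.

\cite{ckl}, henceforth CKL, prove that an estimated unitary transformation of $\hW$ converges weakly to a standard target process (their Theorem~4.2). Their proof, the only one we know of, has three stages. It imports the functional limit theorem for $\hW$ from \cite{sun}. It then shows, by orthogonal decomposition, that the transformed Gaussian limit has the law of the target. Finally, it couples $\hW$ to its limit by Skorohod's representation theorem and transfers the transformation across the coupling by integration by parts.

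In this paper, we prove the same theorem without going through the limit of $\hW$. Let $W_n$ be the normalized point process martingale, $K$ the unitary operator and $\widehat K$ its estimate. Let $\Pi$ and $\Pi_\mu$ be the projections that remove the score functions of the tested model and of the target model, and write $\one_t=\one_{[0,t]}$. In function-indexed notation, the proof is the chain
\begin{equation}\label{eq:chain}
\hW(\widehat K\one_t)\approx \hW(K\one_t)\approx W_n(\Pi K\one_t)=W_n(K\Pi_\mu\one_t).
\end{equation}
The first step is what the assumption of CKL on $\widehat K$ provides. The second is a Taylor expansion, which holds in total variation and can therefore be integrated against any bounded kernel. The third is linear algebra. The last term is a martingale plus finitely many random variables multiplied by continuous functions, and it has the right limiting covariance because $K$ is an isometry. Apart from the usual facts about weak convergence, we use only Lenglart's inequality and the martingale central limit theorem.

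The ingredients have a history, and our contribution lies in how they are combined. Maximum likelihood estimation was identified as a projection by \cite{k79}; for grouped data, the form $W_n(\Pi\varphi)$ appears in \citet[Section~4]{ak}. The expansion of the likelihood equation is the classical one of \cite{borgan}; see also \cite{hjort}. The reflections that make up $K$ are from \cite{k16}, and a matrix version of the identity $\Pi K=K\Pi_\mu$ is given by \cite{roberts}. For i.i.d.\ samples, \citet[Corollary~4]{k16} already deduces weak convergence by splitting the transformed process into an indefinite integral and a finite-rank term. The first step of \eqref{eq:chain} is handled as in CKL.

The paper proceeds as follows. Section~\ref{sec:point} states the projection property, and Section~\ref{sec:uni} the two properties of $K$ that we need. Section~\ref{sec:gof} contains the theorem of CKL and an extension to the whole observation interval. The theorem and both lemmas are proved in Appendix~A. The extension, on which nothing else depends, is proved in Appendix~B.

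\section{Point Processes and the Effect of Estimation}\label{sec:point}

Let $N_n$ be a simple point process on $[0,T]$ with $N_n(0)=0$, and let $\{\lambda_{n,\theta}:\theta\in\Theta\}$ be a family of predictable intensities with integrable paths, where $\Theta\subset\mathbb{R}^m$ is open. We work throughout under the null hypothesis that $N_n$ has intensity $\lambda_{n,\theta_0}$ for some $\theta_0\in\Theta$. Put
\[
\alpha_{n,\theta}=\frac{\partial}{\partial\theta}\log\lambda_{n,\theta},\qquad \beta_{n,\theta}=\frac{\lambda_{n,\theta}}{n}.
\]
We omit the subscript $\theta$ when it equals $\theta_0$, and write $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$. The following conditions are contained in the assumptions of the same name in CKL.

\medskip

\textbf{A1.} On a ball $\Theta_0$ centered at $\theta_0$, the maps $\theta\mapsto\log\lambda_{n,\theta}(t)$ are three times continuously differentiable. Their derivatives of orders one to three are $O_P(1)$, uniformly on $[0,T]\times\Theta_0$.

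\medskip

\textbf{A2.} There are non-random Borel functions $\alpha$ and $\beta$ such that $\|\alpha_n-\alpha\|_\infty\toP0$ and $\|\beta_n-\beta\|_\infty\toP0$.

\medskip

\textbf{A3.} The matrix $\Gamma=\int_0^T\alpha\alpha^\top\beta\,\dd s$ is positive definite.

\medskip

It follows that $\alpha$ is bounded, $\beta$ is integrable, and $\int_0^T\beta_n\,\dd s=O_P(1)$. Define
\[
W_n(t)=\frac{N_n(t)-\int_0^t\lambda_{n,\theta_0}\,\dd s}{\sqrt n},\qquad
\hW(t)=\frac{N_n(t)-\int_0^t\lambda_{n,\hth}\,\dd s}{\sqrt n},
\]
where $\hth$ is the maximum likelihood estimator. We write $W_n(\varphi)=\int_0^T\varphi\,\dd W_n$, and likewise for $\hW$. These are pathwise Stieltjes integrals, so $\varphi$ may be random; vectors and matrices are integrated entrywise. As in CKL and in \citet[Theorem~VI.1.1]{abgk}, $\hth$ is understood to be a consistent root of the likelihood equation. That is, $\hth\toP\theta_0$ and, with probability tending to one,
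\begin{equation}\label{eq:score}
\hW(\alpha_{n,\hth})=0.
\end{equation}
No rate of convergence or expansion of $\hth$ is assumed.

Let $B(t)=\int_0^t\beta\,\dd s$, let $W_B$ be a Brownian motion in time $B$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(B)$. We use two textbook results (\citealp{abgk}, Section~II.5).

\medskip

\textbf{M1.} \emph{Lenglart's inequality.} For predictable $H_n$ and $\varepsilon,\eta>0$,
\[
P\Big(\sup_{t\le T}|W_n(H_n\one_t)|>\varepsilon\Big)\le\frac{\eta}{\varepsilon^2}+P\Big(\int_0^TH_n^2\beta_n\,\dd s>\eta\Big).
\]
Hence $\sup_t|W_n(H_n\one_t)|$ is $O_P(1)$, or $o_P(1)$, whenever $\|H_n\|_\infty$ is.

\medskip

\textbf{M2.} \emph{Rebolledo's central limit theorem.} Consider locally square integrable vector martingales that start at zero and whose jumps are bounded by constants tending to zero. If their predictable covariations converge in probability, at each $t$, to a continuous non-random function, then they converge weakly to the continuous Gaussian martingale with that covariation. Hence, by A2, for every bounded non-random Borel vector function $f$, the process $\int_0^{\cdot}f\,\dd W_n$ converges weakly in the Skorohod topology to $\int_0^{\cdot}f\,\dd W_B$.

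\medskip

The entries of $q=\Gamma^{-1/2}\alpha$ are bounded, and orthonormal in $L^2(B)$. The projection onto their orthogonal complement is
\[
\Pi\varphi=\varphi-\langle\varphi,q\rangle^\top q.
\]

\begin{lem}\label{lem:proj}
Under Assumptions A1--A3, we have $\hth-\theta_0=O_P(n^{-1/2})$ and
\[
\sup_{\|\varphi\|_\infty\le1}\big|\hW(\varphi)-W_n(\Pi\varphi)\big|\toP0,
\]
where the supremum is over Borel functions $\varphi$.
\end{lem}

\section{The Unitary Transformation}\label{sec:uni}

\subsection{Target process}
Fix a positive integrable function $\beta_\mu$ and put $B_\mu(t)=\int_0^t\beta_\mu\,\dd s$. Fix also a vector $q_\mu$ of $m$ functions that are orthonormal for the inner product $\langle\cdot,\cdot\rangle_\mu$ of $L^2(B_\mu)$, and let $\Pi_\mu\psi=\psi-\langle\psi,q_\mu\rangle_\mu^\top q_\mu$. The target process is
\[
V_{B_\mu}(t)=W_{B_\mu}(t)-\int_0^tq_\mu^\top\,\dd B_\mu\int_0^Tq_\mu\,\dd W_{B_\mu}=W_{B_\mu}(\Pi_\mu\one_t).
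\]
It is a continuous centered Gaussian process with covariance $\langle\Pi_\mu\one_s,\Pi_\mu\one_t\rangle_\mu$. CKL take $\beta_\mu=1/T$ and rescaled Legendre polynomials for $q_\mu$, but the choice plays no role below.

\subsection{Transformation}
Following CKL, we require $\beta>0$ on $[0,T]$ and set $\ell=(\beta_\mu/\beta)^{1/2}$. For $d\in L^2(B)$, let
\[
R_d\,\varphi=\varphi-2\,\frac{\langle d,\varphi\rangle}{\langle d,d\rangle}\,d
\]
be the reflection that negates $d$ and fixes its orthogonal complement. If $\langle d,d\rangle=0$, we take $R_d=I$. Starting from $U^{(0)}=I$, define
\begin{equation}\label{eq:U}
d_j=q_j-U^{(j-1)}(\ell q_{\mu,j}),\qquad U^{(j)}=R_{d_j}U^{(j-1)},\qquad 1\le j\le m.
\end{equation}
The operator $K:L^2(B_\mu)\to L^2(B)$ and its kernel are
\[
K\psi=U^{(m)}(\ell\psi),\qquad k_t=K\one_t.
\]

\begin{lem}\label{lem:K}
\begin{itemize}
\item[(i)] $K$ preserves inner products, and $\Pi K=K\Pi_\mu$.
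\item[(ii)] Let $0<S\le T$ and suppose that $\sup_{t\le S}\|k_t\|_\infty<\infty$. Then $\ell\one_S$ is bounded, and there are a bounded vector function $g$ and a continuous vector function $c$ such that $k_t=\ell\one_t+c(t)^\top g$ for all $t\le S$.
\end{itemize}
\end{lem}

\section{Goodness-of-Fit Testing}\label{sec:gof}

The kernel $k_t$ is built from the unknown pair $(\alpha,\beta)$. Let $\hk_t$ be built in the same way from an estimate of this pair. CKL use $(\alpha_{\hth},\beta_{\hth})$, where $(\alpha_\theta,\beta_\theta)$ denotes the limit in A2 for the parameter value $\theta$. The test process is
\[
\widehat{\mathscr T}\,\hW(t)=\hW(\hk_t).
\]
Let $\mathrm{V}_0^T$ denote total variation on $[0,T]$, and put $\|f\|_v=|f(T)|+\mathrm{V}_0^T(f)$, so that $\|f\|_\infty\le\|f\|_v$. The four conditions in the last assumption of CKL amount to the following two.

\medskip

\textbf{A4.} For every $S\in(0,T)$,
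\[
\text{(a)}\quad\sup_{t\le S}\|k_t\|_v<\infty,\qquad\qquad
\text{(b)}\quad\sup_{t\le S}\|\hk_t-k_t\|_v\toP0.
\]

Under A4, Lemma~\ref{lem:K}(ii) applies to $\hk_t$ with probability tending to one, and the test process then has paths in $D([0,S])$. Objects that are undefined on events of vanishing probability are set to zero there. We can now state the main theorem.

\begin{thm}[CKL, Theorem 4.2]\label{thm:main}
If A1--A4 hold, then for every $S\in(0,T)$,
\[
\widehat{\mathscr T}\,\hW\Rightarrow V_{B_\mu}\qquad\text{in }D([0,S]).
\]
\end{thm}

\begin{rem}
From A4(a), our proof uses only that $\sup_{t\le S}\|k_t\|_\infty<\infty$. The bound on the variation of $k_t$ is not needed, because $k_t$ is never integrated by parts.
\end{rem}

CKL give sufficient conditions for A4 when $m=1$. The next result does without A4 for every $m$, and it includes the endpoint $T$. It thus yields the limit laws of the Kolmogorov--Smirnov and Cram\'er--von Mises statistics computed over all of $[0,T]$.

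\begin{thm}\label{thm:ext}
Assume A1--A3. Suppose that $\inf\beta>0$, that $\beta_\mu$ and $q_\mu$ are bounded, and that $\langle d_j,d_j\rangle>0$ for $1\le j\le m$. Let $\hk_t$ be built from either
\begin{itemize}
\item[(i)] $(\alpha_{n,\hth},\beta_{n,\hth})$, or
\item[(ii)] $(\alpha_{\hth},\beta_{\hth})$, where $\alpha_\theta(t)$ and $\log\beta_\theta(t)$ have first and second derivatives in $\theta$ that are bounded on $[0,T]\times\Theta_0$.
\end{itemize}
Then $\widehat{\mathscr T}\,\hW\Rightarrow V_{B_\mu}$ in $D([0,T])$.
\end{thm}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix A: Proofs}

\subsection*{Proof of Lemma~\ref{lem:proj}}
Put $\delta=\hth-\theta_0$ and $h=\sqrt n\,\delta$. We have $\dd\hW=\dd W_n-\rho_n\,\dd s$, with $\rho_n=\sqrt n(\beta_{n,\hth}-\beta_n)$. By A1 and Taylor's formula, uniformly on $[0,T]$,
\[
\beta_{n,\hth}=\beta_n\big[1+\delta^\top\alpha_n+O_P(|\delta|^2)\big],\qquad
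\alpha_{n,\hth}=\alpha_n+\dot\alpha_n\delta+O_P(|\delta|^2),
\]
where $\dot\alpha_n$ is the predictable matrix of second derivatives of $\log\lambda_{n,\theta}$ at $\theta_0$. The first expansion and A2 give
\begin{equation}\label{eq:rho}
\int_0^T|\rho_n-h^\top\alpha\beta|\,\dd s=o_P(1)\,|h|.
\end{equation}
The total variation of $W_n$ is $W_n(T)+2\sqrt n\int_0^T\beta_n\,\dd s=O_P(\sqrt n)$. So the second expansion and M1 give
\begin{equation}\label{eq:plug}
W_n(\alpha_{n,\hth}-\alpha)=W_n(\alpha_n-\alpha)+W_n(\dot\alpha_n)\delta+O_P(\sqrt n|\delta|^2)=o_P(1)(1+|h|).
\end{equation}
The likelihood equation \eqref{eq:score} reads $W_n(\alpha_{n,\hth})=\int_0^T\alpha_{n,\hth}\,\rho_n\,\dd s$. By \eqref{eq:rho}, \eqref{eq:plug} and $\|\alpha_{n,\hth}-\alpha\|_\infty\toP0$, it becomes
\[
W_n(\alpha)=\Gamma h+o_P(1)(1+|h|).
\]
Since $W_n(\alpha)=O_P(1)$ and $\Gamma$ is invertible, we get $h=O_P(1)$, and then $h=\Gamma^{-1}W_n(\alpha)+o_P(1)$. Substituting this into \eqref{eq:rho}, we obtain, for all $\|\varphi\|_\infty\le1$ at once,
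\[
\big|\hW(\varphi)-W_n(\Pi\varphi)\big|\le\int_0^T\big|\rho_n-W_n(q)^\top q\,\beta\big|\,\dd s\toP0.
\]

\subsection*{Proof of Lemma~\ref{lem:K}}
(i) Multiplication by $\ell$ preserves inner products, and so do reflections. Hence so does $K$, and the functions $b_j=\ell q_{\mu,j}$ are orthonormal in $L^2(B)$. Suppose that $U^{(j-1)}b_i=q_i$ for all $i<j$. These $q_i$ are orthogonal to both $q_j$ and $U^{(j-1)}b_j$, so $R_{d_j}$ fixes them. Also, $R_{d_j}$ swaps the unit vectors $q_j$ and $U^{(j-1)}b_j$, since it fixes their sum and negates their difference. Thus $U^{(j)}b_i=q_i$ for all $i\le j$. By induction, $Kq_\mu=q$, and therefore
\[
\Pi K\psi=K\psi-\langle K\psi,Kq_\mu\rangle^\top Kq_\mu=K\Pi_\mu\psi.
\]

(ii) The $j$th reflection adds a multiple of $d_j$ to its argument, so
\[
k_t=\ell\one_t+\sum_{j=1}^m\gamma_j(t)\,d_j.
\]
The coefficients $\gamma_j$ are continuous, because $t\mapsto\ell\one_t$ is continuous in $L^2(B)$. For fixed $s\in(0,S]$, the function $t\mapsto k_t(s)$ therefore jumps by $\ell(s)$ at $t=s$, which gives $\ell(s)\le2\sup_{t\le S}\|k_t\|_\infty$. Consequently, the functions $k_t-\ell\one_t$, $t\le S$, are bounded. They form a continuous curve in a finite-dimensional space. Let $g$ list a basis of their span, and let $c(t)$ be the coordinates in this basis.

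\subsection*{Proof of Theorem~\ref{thm:main}}
Lemma~\ref{lem:proj} with $\varphi=\one_t$, together with M1, shows that $\|\hW\|_\infty=O_P(1)$. Integration by parts\footnote{No one-sided continuity of $f$ is needed for $|\hW(f)|\le\|f\|_v\|\hW\|_\infty$. Indeed, $f-f(T)$ is a difference of two non-increasing functions that vanish at $T$ and whose values at $0$ add up to $\mathrm{V}_0^T(f)$. Each is a mixture of indicators of intervals starting at $0$.} and A4(b) then give
\begin{equation}\label{eq:hat}
\sup_{t\le S}\big|\hW(\hk_t-k_t)\big|\le\|\hW\|_\infty\,\sup_{t\le S}\|\hk_t-k_t\|_v\toP0.
\end{equation}
By A4(a), the kernels $k_t$, $t\le S$, are uniformly bounded, so Lemma~\ref{lem:proj} applies to them. Thus, uniformly in $t\le S$,
\[
\widehat{\mathscr T}\,\hW(t)=W_n(\Pi k_t)+o_P(1).
\]

By Lemma~\ref{lem:K}(ii),
\[
W_n(\Pi k_t)=W_n(\ell\one_t)+c(t)^\top W_n(g)-\langle k_t,q\rangle^\top W_n(q),
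\]
with coefficients that are non-random and continuous in $t$. The right-hand side is a function of the martingale $\int_0^{\cdot}f\,\dd W_n$, where $f=(\ell\one_S,g^\top,q^\top)^\top$ is bounded. This function is continuous for the uniform norm, and hence Skorohod continuous at continuous paths. By M2, the process $W_n(\Pi k_t)$ therefore converges weakly in $D([0,S])$ to the continuous centered Gaussian process $W_B(\Pi k_t)$. By Lemma~\ref{lem:K}(i), the covariance of this limit is
\[
\langle\Pi K\one_s,\Pi K\one_t\rangle=\langle K\Pi_\mu\one_s,K\Pi_\mu\one_t\rangle=\langle\Pi_\mu\one_s,\Pi_\mu\one_t\rangle_\mu,
\]
which is the covariance of $V_{B_\mu}$. This completes the proof.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

\section*{Appendix B: Removing Assumption A4}

\subsection*{Proof of Theorem~\ref{thm:ext}}
The proof of Theorem~\ref{thm:main} uses A4 only to bound $k_t$ and to obtain $\sup_t|\hW(\hk_t-k_t)|\toP0$. It therefore suffices to establish these two facts with $S=T$.

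Let $e=(\alpha^\top,\ell q_\mu^\top)^\top$ and $G=\int_0^Tee^\top\beta\,\dd s$, and let $u_1,\ldots,u_{2m}$ be the standard basis of $\mathbb{R}^{2m}$. Induction in \eqref{eq:U} shows that $d_j=v_j^\top e$ and $U^{(j)}\varphi=\varphi+e^\top A_j\langle e,\varphi\rangle$, where $A_0=0$ and
\begin{align*}
v_j&=\operatorname{diag}(\Gamma^{-1/2},0)\,u_j-(I+A_{j-1}G)\,u_{m+j},\\
A_j&=A_{j-1}-2\,\frac{v_jv_j^\top(I+GA_{j-1})}{v_j^\top Gv_j}.
\end{align*}
Here $\Gamma$ is a block of $G$, and $v_j^\top Gv_j=\langle d_j,d_j\rangle>0$. So $A_m$ is a continuous function of the Gram matrix in a neighborhood of $G$, and
\begin{equation}\label{eq:rank}
k_t=\ell\one_t+a(t)^\top e,\qquad a(t)=A_m\int_0^te\,\ell\beta\,\dd s.
\end{equation}
Since $\ell$ and $e$ are bounded, $\sup_{t\le T}\|k_t\|_\infty<\infty$.

Mark the corresponding estimated objects with hats. In both cases (i) and (ii), the functions $\widehat e-e$, $\widehat\ell-\ell$ and $\widehat\beta/\beta-1$ tend to zero uniformly, in probability. Hence $\widehat G\toP G$, the analog of \eqref{eq:rank} holds for $\hk_t$ with probability tending to one, and
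\begin{equation}\label{eq:unif}
\|\widehat a-a\|_\infty\toP0,\qquad\sup_{t\le T}\|\hk_t-k_t\|_\infty\toP0.
\end{equation}

Now let $f$ be $\ell$ or an entry of $e$. Its estimate has the form $f_{n,\hth}$, where each $f_{n,\theta}$ is predictable and $\|f_{n,\theta_0}-f\|_\infty\toP0$. The first two $\theta$-derivatives of $f_{n,\theta}$ are uniformly $O_P(1)$, by A1 in case (i) and by hypothesis in case (ii). Expanding as in \eqref{eq:plug}, we find that, uniformly in $t\le T$,
\[
W_n\big((f_{n,\hth}-f)\one_t\big)=W_n\big((f_{n,\theta_0}-f)\one_t\big)+\delta^\top W_n(\dot f_{n,\theta_0}\one_t)+O_P(\sqrt n|\delta|^2)=o_P(1),
\]
by M1 and $\delta=O_P(n^{-1/2})$. Together with \eqref{eq:rank} and \eqref{eq:unif}, this gives $\sup_{t\le T}|W_n(\hk_t-k_t)|\toP0$. Finally, Lemma~\ref{lem:proj} is uniform in $\varphi$ and so applies to the random functions $\hk_t-k_t$. Using \eqref{eq:unif} again, we conclude that, uniformly in $t\le T$,
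\[
\hW(\hk_t-k_t)=W_n(\hk_t-k_t)-\langle\hk_t-k_t,q\rangle^\top W_n(q)+o_P(1)=o_P(1).
\]

\end{document}
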